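\documentclass{article}

\title{A Projection Theorem that Characterizes Optimal Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
Stull proved that Marstrand's projection theorem holds for every planar set with an optimal Hausdorff oracle. We strengthen the conclusion until it becomes equivalent to the hypothesis. A set $E\subseteq\R^n$ of positive dimension has an optimal Hausdorff oracle if and only if Marstrand's formula holds for $E$ in all transversal families of H\"older maps, with a Borel set of exceptions that does not depend on the family. Both properties are equivalent to a Frostman-type condition that does not mention computability. Under the continuum hypothesis, the equivalence fails if the exceptions may depend on the family.

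We also prove that planar sets with optimal oracles satisfy the sharp exceptional set estimate of Ren and Wang, and that Falconer's estimate holds for such sets in every dimension.
\end{abstract}

\section{Introduction}

The effective dimension $\dim(x)$ of a point $x\in\R^n$ is the lower growth rate of the Kolmogorov complexity of its approximations. By the point-to-set principle of J. Lutz and N. Lutz \cite{LL}, these pointwise quantities determine Hausdorff dimension:
\begin{equation}\label{eq:psp}
\dim_H(E)=\min_{A\subseteq\N}\sup_{x\in E}\dim^A(x).
\end{equation}
A minimizer $A$ is called a \textit{Hausdorff oracle} for $E$. Since (\ref{eq:psp}) assumes nothing about $E$, it is well suited to finding out how much regularity a theorem of geometric measure theory needs.

Marstrand's projection theorem \cite{Mar} is a basic test case. It says that an analytic set $E\subseteq\R^2$ satisfies
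\begin{equation}\label{eq:mar}
\dim_H(p_\theta E)=\min\{\dim_H(E),1\}
\end{equation}
for almost every $\theta$, where $p_\theta$ is the orthogonal projection in direction $\theta$. Davies \cite{Dav} used the continuum hypothesis (CH) to build a set for which this fails. N. Lutz and Stull \cite{LS} proved (\ref{eq:mar}) for sets of equal Hausdorff and packing dimension, and Orponen \cite{Orp} gave a combinatorial proof. Stull \cite{Stu} then unified the two classes. He defined \textit{optimal Hausdorff oracles}, showed that both kinds of sets have them, and proved (\ref{eq:mar}) for every set that has one.

Later work bounded the exceptional directions of such sets. Fiedler and Stull \cite{FS} obtained Kaufman's bound in the plane, and Cholak, Cs\"ornyei, N. Lutz, P. Lutz, Mayordomo and Stull \cite{CCa} obtained Bourgain's. Fiedler and Jing \cite{FJ} obtained the Kaufman--Mattila bound, and hence the Marstrand--Mattila theorem, in $\R^n$. In all of these results optimal oracles are a sufficient condition.

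In this paper we prove a stronger projection theorem, for which they are also necessary. Orthogonal projections alone cannot give such a converse. Indeed, every subset of a line satisfies (\ref{eq:mar}), while under CH some such sets have no optimal oracle \cite{Stu}. We therefore consider all families of $\alpha$-H\"older maps $f:\R^n\to\R^m$ that satisfy the usual transversality inequality. For analytic sets, Marstrand's theorem is known in this generality \cite{LMS}. Our main result (Theorem \ref{thm:main}) is that the following are equivalent for any $E\subseteq\R^n$ with $\dim_H(E)=s>0$.
\begin{enumerate}
\item $E$ has an optimal Hausdorff oracle.
\item For every $t\in(0,s)$, $E$ is \textit{thick} for some $t$-Frostman measure. This means that $E$ cannot be covered infinitely often by unions of dyadic cubes whose measures decay exponentially in the precision.
\item For all $m$ and $\alpha$, the formula $\dim_H f(E)=\min\{s/\alpha,m\}$ holds outside a Borel set of maps that is null for every transversal family.
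\end{enumerate}
Thus optimal oracles have two purely classical descriptions. The equivalence is a special case of Theorem \ref{thm:levels}, which determines, for an arbitrary set $E$ and $m>n$, exactly when the typical H\"older image of $E$ has full dimension.

One would like to replace (3) by the simpler statement that the formula holds almost surely in each transversal family. We show that this cannot be done. Under CH there is a set with that property and no optimal oracle (Theorem \ref{thm:ch}). This is our only use of CH.

Finally, condition (2) gives the best possible exceptional set estimate in the plane. If $E\subseteq\R^2$ has an optimal Hausdorff oracle and $0<u\le\min\{\dim_H(E),1\}$, then
\begin{equation}\label{eq:sharp}
\dim_H\{\theta : \dim_H(p_\theta E)<u\}\le\max\{2u-\dim_H(E),0\}
\end{equation}
(Theorem \ref{thm:plane}). Ren and Wang \cite{RW} proved this for Borel sets, where it is already sharp, and our proof uses their incidence theorem. It contains the bound $u$ of \cite{FS}, and the bound $0$ at $u=\dim_H(E)/2$ of \cite{CCa}. For projections onto $m$-planes in $\R^n$ we prove Falconer's bound (Theorem \ref{thm:higher}), which improves on \cite{FJ} whenever $\dim_H(E)>m$. We do not claim sharpness for $n\ge3$, where stronger bounds are known for analytic sets \cite{CCb}.

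Section \ref{sec:prelim} fixes notation. Section \ref{sec:thick} turns optimal oracles into measures. Section \ref{sec:mar} proves the main theorem and gives the counterexample under CH. Section \ref{sec:exc} treats exceptional sets.

\section{Preliminaries}\label{sec:prelim}

\subsection{Measures and Transversal Families}

For $r\ge0$, let $\cQ_r$ be the set of half-open dyadic cubes of side $2^{-r}$ in $\R^n$, and let $\cQ=\bigcup_r\cQ_r$. We write $Q_r(x)$ for the cube of $\cQ_r$ containing $x$, and $z_Q$ for the center of a cube $Q$. The set $\limsup U_r$ consists of the points lying in infinitely many $U_r$. The letter $C$ denotes constants that may change from line to line.

A finite Borel measure $\mu$ on $\R^n$ is \textit{$t$-Frostman} if $\mu(Q)\le C2^{-tr}$ for all $r$ and all $Q\in\cQ_r$. For $0<v<t$, its energy
\[
I_v(\mu)=\iint|x-y|^{-v}\,d\mu(x)\,d\mu(y)
\]
is then bounded in terms of $n,t,v,C$ and $\mu(\R^n)$. We write $f\mu$ for the image of $\mu$ under a map $f$.

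Give $C(\R^n,\R^m)$ the Polish topology of locally uniform convergence. By Fatou's lemma, $f\mapsto I_v(f\mu)$ is lower semicontinuous. A map is \textit{locally $\alpha$-H\"older} if it is $\alpha$-H\"older on every bounded set. These maps form a Borel set, and they satisfy $\dim_H f(E)\le\dim_H(E)/\alpha$ for every $E$.

\begin{defn}
Let $0<\alpha\le1$. A Borel probability measure $\nu$ on $C(\R^n,\R^m)$ is \textit{$\alpha$-transversal} if $\nu$-almost every $f$ is locally $\alpha$-H\"older and, for every bounded set $D$, there is a constant $C$ such that
\[
\nu\{f : |f(x)-f(y)|\le\delta|x-y|^\alpha\}\le C\delta^m
\]
for all $\delta>0$ and all distinct $x,y\in D$. A subset of $C(\R^n,\R^m)$ is \textit{$\alpha$-negligible} if it is contained in a Borel set that is null for every $\alpha$-transversal measure.
\end{defn}

For example, a uniformly random rotation followed by projection onto the first $m$ coordinates has a $1$-transversal law. Suppose that $\nu$ is $\alpha$-transversal and $0<v<m$. Then $\int|f(x)-f(y)|^{-v}d\nu\le C|x-y|^{-\alpha v}$ for $x,y$ in a bounded set $D$. As in Kaufman's argument \cite{Kau}, Fubini's theorem gives
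\begin{equation}\label{eq:kaufman}
\int I_v(f\lambda)\,d\nu(f)\le C\,I_{\alpha v}(\lambda)
\end{equation}
for every finite Borel measure $\lambda$ on $D$, with $C$ independent of $\lambda$.

\subsection{Algorithmic Information Theory}

Let $K^A$ denote prefix-free Kolmogorov complexity relative to $A\subseteq\N$. For $x\in\R^n$, let $K^A_r(x)$ be the least complexity of a rational point within $2^{-r}$ of $x$, and let $\dim^A(x)=\liminf_r K^A_r(x)/r$. For $Q\in\cQ$, put $K^A(Q)=K^A(z_Q)$. A superscript $A,B$ denotes the join of two oracles, so $K^{A,B}\le K^A+O(1)$. We need three standard facts. See \cite{DH} for the first two and \cite{CL,LSline} for the third.
\begin{enumerate}
\item[(K1)] Kraft's inequality: $\sum_{Q\in\cQ}2^{-K^A(Q)}\le1$.
\item[(K2)] The coding theorem: if $\omega:\cQ\to[0,\infty)$ is summable and lower semicomputable relative to $A$, then $\omega(Q)\le C2^{-K^A(Q)}$ for all $Q$.
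\item[(K3)] For each $x$ and $A$, $K^A_r(x)=K^A(Q_r(x))+O(\log r)$.
\end{enumerate}

\section{Optimal Oracles and Thick Sets}\label{sec:thick}

Following \cite{Stu}, a Hausdorff oracle $A$ for $E$ is \textit{optimal} if, for every oracle $B$ and every $\ve>0$, some $x\in E$ satisfies $\dim^{A,B}(x)\ge\dim_H(E)-\ve$ and
\begin{equation}\label{eq:opt}
K^{A,B}_r(x)\ge K^A_r(x)-\ve r\quad\text{for all large }r.
\end{equation}
It is convenient to let the target dimension vary.

\begin{defn}\label{def:sopt}
Let $0<s\le n$. A set $E\subseteq\R^n$ is \textit{$s$-optimal} if for every $\ve>0$ there is an oracle $A$ such that, for every oracle $B$, some $x\in E$ satisfies $\dim^A(x)\ge s-\ve$ and (\ref{eq:opt}).
\end{defn}

\begin{prop}\label{prop:sopt}
Let $\dim_H(E)=s>0$. Then $E$ has an optimal Hausdorff oracle if and only if $E$ is $s$-optimal.
\end{prop}
\begin{proof}
The forward direction holds because $\dim^A(x)\ge\dim^{A,B}(x)$.

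Conversely, let $A_j$ witness Definition \ref{def:sopt} for $\ve=1/j$. Let $A$ be the join of all the $A_j$ with a Hausdorff oracle for $E$. By (\ref{eq:psp}), $A$ is a Hausdorff oracle. Given $B$ and $\ve$, take $j>2/\ve$ and apply the property of $A_j$ to the oracle $(A,B)$. We get $x\in E$ with $\dim^{A_j}(x)\ge s-1/j$ and
\[
K^{A,B}_r(x)\ge K^{A_j}_r(x)-r/j-O(1)\ge K^A_r(x)-r/j-O(1).
\]
Hence $\dim^{A,B}(x)\ge s-2/j$, and (\ref{eq:opt}) holds.
\end{proof}

\subsection{From oracles to measures}

A set with optimal oracles need not be measurable, so we do not ask for a measure carried by it. We use the following weaker relation, which is close to having full dimension with respect to $\mu$ in the sense of Billingsley \cite{Bil}.

\begin{defn}
Let $\mu$ be a finite Borel measure and let $\ve>0$. A set $E$ is \textit{$(\mu,\ve)$-thin} if $E\subseteq\limsup U_r$, where each $U_r$ is a union of cubes of $\cQ_r$ and $\mu(U_r)\le2^{-\ve r}$ for all large $r$. It is \textit{$\mu$-thick} if it is not $(\mu,\ve)$-thin for any $\ve>0$.
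\end{defn}

Thickness is unchanged when $\mu$ is multiplied by a positive constant. By the Borel--Cantelli lemma, sets of positive outer measure are thick.

\begin{obs}\label{obs:union}
A countable union of $(\mu,\ve)$-thin sets is $(\mu,\ve/2)$-thin. In particular, if $E$ is $\mu$-thick and $\ve>0$, then $E\cap D$ fails to be $(\mu,\ve)$-thin for some $D\in\cQ_0$.
\end{obs}
\begin{proof}
Let $(U^i_r)_r$ witness that the $i$th set is thin. After emptying finitely many terms of each sequence, $\mu(U^i_r)\le2^{-\ve r}$ for all $i$ and $r$. Take $U_r=\bigcup_{i\le r}U^i_r$.
\end{proof}

Stull \cite{Stu} used (K1) and (K2) to obtain optimal oracles from measures. The same tools work in the other direction.

\begin{lem}\label{lem:measure}
If $E$ is $s$-optimal and $0<t<s$, then $E$ is thick for some $t$-Frostman measure.
\end{lem}
\begin{proof}
We first attach a measure to an arbitrary oracle $A$. For $P\in\cQ_r$, let
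\[
M(P)=\sum_{Q\in\cQ,\ Q\subseteq P}2^{-K^A(Q)}.
\]
The function $M(P)/(r+1)^2$ is lower semicomputable relative to $A$, and it is summable by (K1). So (K2) gives
\begin{equation}\label{eq:M}
M(P)\le C(r+1)^22^{-K^A(P)}.
\end{equation}
For an integer $c\ge1$, let $\mathcal G_c$ be the set of $Q\in\cQ$ such that $M(P)\le c2^{-tr}$ whenever $Q\subseteq P\in\cQ_r$. Let $\mathcal L_Q$ be normalized Lebesgue measure on $Q$, and put
\[
\mu_A=\sum_{c\ge1}2^{-c}\sum_{Q\in\mathcal G_c}2^{-K^A(Q)}\mathcal L_Q.
\]
This measure has mass at most $1$.

Fix $c$ and $P\in\cQ_r$, and evaluate the inner sum at $P$. If some cube of $\mathcal G_c$ lies in $P$, then all such cubes together contribute at most $M(P)\le c2^{-tr}$. For $i<r$, the ancestor of $P$ in $\cQ_i$ contributes at most $c2^{-ti}2^{-n(r-i)}$. Since $t<n$, it follows that $\mu_A$ is $t$-Frostman, with a constant depending only on $n$ and $t$.

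If $\dim^A(x)>t$, then by (\ref{eq:M}) and (K3) there is a $c$ such that $Q_r(x)\in\mathcal G_c$ for every $r$. Therefore
\begin{equation}\label{eq:dom}
-\log_2\mu_A(Q_r(x))\le K^A(Q_r(x))+c\quad\text{for every }r.
\end{equation}

Now let $A_j$ witness Definition \ref{def:sopt} for $\ve=1/j$. The measure $\mu=\sum_{j\ge1}2^{-j}\mu_{A_j}$ is $t$-Frostman. Suppose that sets $U_r$ witness that $E$ is $(\mu,\gamma)$-thin. For $Q\in\cQ_r$, let $\omega(Q)=2^{\gamma r/2}\mu(Q\cap U_r)$. This function is summable. Let $B$ be an oracle that computes it.

Choose $j$ with $1/j<\min\{s-t,\gamma/2\}$, and let $x\in E$ be the point given by Definition \ref{def:sopt} for $A_j$ and $B$. For the infinitely many $r$ with $x\in U_r$, (K2) and (\ref{eq:dom}) give
\begin{align*}
K^{A_j,B}(Q_r(x))&\le-\log_2\mu(Q_r(x))-\gamma r/2+O(1)\\
&\le K^{A_j}(Q_r(x))-\gamma r/2+O(1).
\end{align*}
By (K3), this contradicts the choice of $x$.
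\end{proof}

\subsection{Images of thick sets}

If a thick set has a small image, then at infinitely many precisions a set of substantial measure has a small image. For sets of equal Hausdorff and packing dimension, the pigeonholing in \cite{Orp} plays a similar role.

\begin{lem}\label{lem:cover}
Let $D\in\cQ_0$, and suppose that $E\cap D$ is not $(\mu,\ve)$-thin. Let $f:\R^n\to\R^m$ be $\alpha$-H\"older on $D$ with constant $L$, and let $\dim_H f(E)<u$. Then for infinitely many $r$ there is a union $U\subseteq D$ of cubes of $\cQ_r$ with the following properties.
\begin{enumerate}
\item $\mu(U)>2^{-\ve r}$.
\item $f(U)$ is covered by at most $2^{\alpha ur}$ balls of radius $(1+L\sqrt n)2^{-\alpha r}$.
\item For every $v>u$ and every finite Borel measure $\lambda$,
\[
\lambda(U)^2\le C2^{-\alpha(v-u)r}I_v(f\lambda),
\]
where $C$ depends only on $n$, $L$ and $v$.
\end{enumerate}
\end{lem}
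\begin{proof}
Since $\mathcal H^u(f(E))=0$, there is a sequence of balls that covers each point of $f(E)$ infinitely often, whose radii have the form $2^{-\alpha r}$ and have $u$th powers summing to at most $1$. At most $2^{\alpha ur}$ of these balls have radius $2^{-\alpha r}$. Let $U_r$ be the union of the cubes of $\cQ_r$ in $D$ whose images meet a ball of that radius. Then $U_r$ satisfies (2), and $E\cap D\subseteq\limsup U_r$. So $U_r$ satisfies (1) for infinitely many $r$.

For (3), use (2) to split $U$ into at most $2^{\alpha ur}$ Borel sets $V_i$ whose images have diameter at most $C2^{-\alpha r}$. By the Cauchy--Schwarz inequality,
\[
\lambda(U)^2\le2^{\alpha ur}\sum_i\lambda(V_i)^2\le C2^{\alpha ur}2^{-\alpha vr}I_v(f\lambda).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:energy}
Let $E$ be $\mu$-thick and let $f$ be locally $\alpha$-H\"older. If $I_v(f(\mu|_D))<\infty$ for every $D\in\cQ_0$, then $\dim_H f(E)\ge v$.
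\end{cor}
\begin{proof}
Suppose that $\dim_H f(E)<u<v$. Let $\ve=\alpha(v-u)/3$, and take $D$ from Observation \ref{obs:union}. Lemma \ref{lem:cover}, with $\lambda=\mu|_D$, gives $2^{-2\ve r}\le C2^{-3\ve r}$ for infinitely many $r$, which is impossible.
\end{proof}

\section{Marstrand's Theorem and Its Converse}\label{sec:mar}

The projection theorem will follow quickly from Corollary \ref{cor:energy}. The converse has three steps. If $E$ is not $s$-optimal, then its points of high dimension are covered by a sparse set of cubes, namely those whose complexity is lowered by an auxiliary oracle. We construct H\"older maps that compress any prescribed set of cubes, and that are transversal when the cubes are sparse and random. A duality argument then shows that one of these maps compresses $E$ and avoids a given negligible set.

For $k\ge1$, let $r_k=2^k$, and let $\cI_k$ be the set of cubes of $\cQ_{r_k}$ contained in $[-k,k)^n$. Note that $|\cI_k|\le2^{2nr_k}$. Let $\cI=\bigcup_k\cI_k$, and regard its power set $2^{\cI}$ as a Cantor space. For $W\subseteq\cI$, let $W_k\subseteq\R^n$ be the union of the cubes in $W\cap\cI_k$. For $0<\kappa<1$, call a Borel probability measure $\rho$ on $2^{\cI}$ \textit{$\kappa$-spread} if, for some $C$,
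\[
\rho\{W : Q\in W\}\le C2^{-\kappa r_k}\quad\text{for all }k\text{ and all }Q\in\cI_k.
\]

\subsection{Transversal maps that compress a set of cubes}

\begin{lem}\label{lem:maps}
Let $m>n$ and $\alpha,\kappa\in(0,1)$. Let $\PP$ be product Lebesgue measure on $\Xi=([0,1]^m)^{\cQ}$. There is a Borel map $(W,\xi)\mapsto f_{W,\xi}$ from $2^{\cI}\times\Xi$ to $C(\R^n,\R^m)$ with the following properties.
\begin{enumerate}
\item Every $f_{W,\xi}$ is $\alpha$-H\"older.
\item $\dim_H f_{W,\xi}(\limsup W_k)<m$ for all $W$ and $\xi$.
\item If $\rho$ is $\kappa$-spread, then the law of $f_{W,\xi}$ under $\rho\times\PP$ is $\alpha$-transversal.
\end{enumerate}
\end{lem}
\begin{proof}
We use a random series of bump functions. On $W_k$ we switch the series off for a short window of precisions, and in the middle of that window we round one coordinate to a lattice.

For $Q\in\cQ_j$, let $\psi_Q(x)=\max\{0,1-2^j\dist(x,Q)\}$, and let
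\[
g_j=\sum_{Q\in\cQ_j}\psi_Q\,\xi_Q.
\]
Fix $k_0$ with $4m2^{-k_0}<\kappa$. For $k\ge k_0$, put
\[
\ell_k=2^{k-k_0},\qquad L_k=r_k+\ell_k,\qquad J_k=\{r_k+1,\dots,r_k+2\ell_k\}.
\]
The windows $J_k$ are disjoint. Let $\eta_k(x)=\max\{0,1-2^{r_k}\dist(x,W_k)\}$, with $\eta_k=0$ if $W_k$ is empty. Define
\[
h_j=\begin{cases}
g_j&\text{if $j$ lies in no window,}\\
(1-\eta_k)g_j&\text{if }j\in J_k\text{ and }j\ne L_k,\\
(1-\eta_k)g_j+\eta_k\phi_k&\text{if }j=L_k,
\end{cases}
\]
and let $f_b=\sum_{j=0}^b2^{-\alpha j}h_j$ and $f=f_{W,\xi}=\lim_b f_b$.

The rounding term $\phi_k$ is defined recursively from $f_{r_k}$. Superscripts denote coordinates. For $i>n+1$, let $\phi^i_k=0$. For $1\le i\le n+1$, translate the grid $\cQ_{L_k}$ by $\frac{i}{n+1}2^{-L_k}(1,\dots,1)$. On each cube $R$ of this $i$th grid, set
\[
\phi^i_k(x)=c_R\min\{1,\;2(n+1)2^{L_k}\dist(x,\partial R)\},
\]
where $c_R\in[0,1)$ is determined by $2^{\alpha L_k}f^i_{r_k}(z_R)+c_R\in\Z$.

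The supports of the $\psi_Q$, $Q\in\cQ_j$, have bounded overlap. Hence $|h_j|\le C$ and $\Lip(h_j)\le C2^j$, uniformly in $j$, $W$ and $\xi$. Since $0<\alpha<1$, the map $f$ is bounded and
\begin{equation}\label{eq:tail}
|f-f_b|\le C2^{-\alpha b},\qquad\Lip(f_b)\le C2^{(1-\alpha)b}.
\end{equation}
Taking $2^{-b}$ comparable to $|x-y|$ when $|x-y|\le1$ proves (1). For each $x$, the value $f_{W,\xi}(x)$ is Borel in $(W,\xi)$. Evaluations generate the Borel sets of $C(\R^n,\R^m)$, so $(W,\xi)\mapsto f_{W,\xi}$ is Borel.

We next prove (2). Let $k\ge k_0$ and $x\in W_k$. Each of the $n$ coordinates of $x$ is at distance less than $2^{-L_k}/(2(n+1))$ from at most one of the $n+1$ sets $2^{-L_k}(\Z+\frac i{n+1})$. So there is an $i\le n+1$ with $\phi^i_k(x)=c_R$, where $R$ is the cube of the $i$th grid containing $x$. As $\eta_k(x)=1$,
\[
f^i_{L_k+\ell_k}(x)=f^i_{r_k}(x)+2^{-\alpha L_k}c_R.
\]
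By (\ref{eq:tail}),
\begin{align*}
|f^i_{r_k}(x)-f^i_{r_k}(z_R)|&\le C2^{-\alpha L_k-(1-\alpha)\ell_k},\\
|f^i(x)-f^i_{L_k+\ell_k}(x)|&\le C2^{-\alpha L_k-\alpha\ell_k}.
\end{align*}
Put $\beta=\min\{\alpha,1-\alpha\}$ and $\delta_k=2^{-\alpha L_k-\beta\ell_k}$. We have shown that some coordinate of $f(x)$ lies within $C\delta_k$ of $2^{-\alpha L_k}\Z$. Since $f$ is bounded, $f(W_k)$ is covered by
\[
C2^{\alpha L_k}\delta_k^{-(m-1)}=C\delta_k^{-(m-c)}
\]
balls of radius $\delta_k$, where $c=\beta\ell_k/(\alpha L_k+\beta\ell_k)>0$ does not depend on $k$. Therefore $\dim_H f(\limsup W_k)\le m-c$.

It remains to prove (3). Fix distinct points $x,y$ in a bounded set $D$. Let $a\ge1$ be the least integer with $(\sqrt n+1)2^{-a}\le|x-y|$. Then $|x-y|\le C_D2^{-a}$. So it suffices to show that
\begin{equation}\label{eq:goal}
(\rho\times\PP)\{|f(x)-f(y)|\le2^{-\alpha b}\}\le C2^{-\alpha m(b-a)}
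\end{equation}
for every integer $b\ge a$, with $C$ independent of $x$, $y$ and $b$.

Let $H=\{k\ge k_0 : \eta_k(x)+\eta_k(y)>0\}$, which does not depend on $\xi$. For $k$ to lie in $H$, the set $W$ must contain one of boundedly many cubes of $\cI_k$. Thus $\rho\{k\in H\}\le C2^{-\kappa r_k}$, and $H$ is almost surely finite.

Fix $W$ with $H$ finite, and delete from $\{a,\dots,b\}$ the windows $J_k$ with $k\in H$. What remains consists of at most $|H|+1$ runs of consecutive integers. Let $\{a',\dots,b'\}$ be one of them, and write $\Delta_j=f_j(x)-f_j(y)$. By (\ref{eq:tail}), the event in (\ref{eq:goal}) implies
\begin{equation}\label{eq:run}
|\Delta_{b'}|\le C2^{-\alpha b'}.
\end{equation}
On the run, $h_j$ agrees with $g_j$ at both $x$ and $y$, so
\[
\Delta_{b'}=\Delta_{a'-1}+\sum_{j=a'}^{b'}2^{-\alpha j}(g_j(x)-g_j(y)).
\]
Note that $f_j$ depends only on the coordinates of $\xi$ indexed by $\cQ_0\cup\dots\cup\cQ_j$. The cube $Q=Q_{a'}(x)$ satisfies $\psi_Q(x)=1$ and $\psi_Q(y)=0$. Hence $\Delta_{b'}-2^{-\alpha a'}\xi_Q$ does not depend on $\xi_Q$, and neither do the events (\ref{eq:run}) for earlier runs. Conditionally on all coordinates other than $\xi_Q$, the probability of (\ref{eq:run}) is at most $C2^{-\alpha m(b'-a'+1)}$. Multiplying over the runs gives
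\[
\PP\{|f(x)-f(y)|\le2^{-\alpha b}\}\le C2^{-\alpha m(b-a)}\prod_{k\in H}C2^{2m\ell_k}.
\]
If $\max H=k$, the product is at most $C^k2^{4m\ell_k}$. Its expectation under $\rho$ is therefore at most
\[
1+C\sum_{k\ge k_0}C^k2^{(4m2^{-k_0}-\kappa)2^k}<\infty.
\]
This proves (\ref{eq:goal}).
\end{proof}

\subsection{Null sets for spread measures}

The next lemma is a discrete form of the duality between modulus and probability measures due to Ambrosio, Di Marino and Savar\'e \cite{ADS}. We include a proof. For $w:\cI\to[0,\infty)$ and $W\subseteq\cI$, write $w(W)=\sum_{Q\in W}w(Q)$.

We use Choquet's theorem \cite[Theorem 30.13]{Kec}. Let $c$ be a finite, nonnegative, monotone set function on a Polish space. Suppose that $c$ is continuous along increasing unions, and that its value on a compact set is the infimum of its values on open supersets. Then its value on a Borel set is the supremum of its values on compact subsets.

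\begin{lem}\label{lem:dual}
Let $0<\kappa<1$, and let $Z\subseteq2^{\cI}$ be a Borel set that is null for every $\kappa$-spread measure. Then there is a function $w:\cI\to[0,\infty)$ such that $w(\cI_k)\le2^{2\kappa r_k}$ for all $k$, and $w(W)\ge1$ for all $W\in Z$.
\end{lem}
\begin{proof}
Define $p\in(1,\infty)$ by $1-1/p=\kappa/(2n)$, and let
\[
\|w\|=\Big(\sum_k\sum_{Q\in\cI_k}|2^{-\kappa r_k}w(Q)|^p\Big)^{1/p}.
\]
Call $w\ge0$ \textit{admissible} for $Y\subseteq2^{\cI}$ if $w(W)\ge1$ for all $W\in Y$. Put
\[
c(Y)=\min\big\{1,\ \inf\{\|w\| : w\text{ is admissible for }Y\}\big\}.
\]
By H\"older's inequality, $w(\cI_k)\le2^{\kappa r_k}|\cI_k|^{1-1/p}\|w\|\le2^{2\kappa r_k}\|w\|$. So it is enough to show that $c(Z)<1$.

We check the hypotheses of Choquet's theorem. Monotonicity is clear. If $w$ is admissible for $Y$ and $\ve>0$, then $(1+\ve)w$ is admissible for the open set $\{W : (1+\ve)w(W)>1\}$, which contains $Y$.

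Now let $Y_1\subseteq Y_2\subseteq\cdots$ with $\sup_j c(Y_j)<b<1$. Choose $w_j$ admissible for $Y_j$ with $\|w_j\|\le b$. By reflexivity and Mazur's lemma, there are convex combinations $w'_j$ of $\{w_i : i\ge j\}$ that converge in norm to some $w$ with $\|w\|\le b$. Each $w'_j$ is admissible for $Y_j$. Passing to a subsequence, we may assume that $\sum_j\|w'_j-w\|\le\ve$. The function $w+\sum_j|w'_j-w|$ dominates every $w'_j$, so it is admissible for $\bigcup_jY_j$. Its norm is at most $b+\ve$. It follows that $c$ is continuous along increasing unions.

Suppose that $c(Z)=1$. Then $Z$ has a compact subset $Y$ with $c(Y)>1/2$. Consider the functions $W\mapsto w(W)$ on $Y$, where $w\ge0$ is finitely supported and $\|w\|\le1/2$. They form a convex subset of $C(Y)$ that is disjoint from the open convex set $\{h : h>1\}$. A functional separating the two sets is bounded below on $\{h>1\}$, so it is positive. By the Hahn--Banach and Riesz theorems, there is thus a probability measure $\rho$ on $Y$ with $\int w(W)\,d\rho\le1$ for all such $w$.

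Taking $w$ supported on a single cube $Q\in\cI_k$ gives $\rho\{W : Q\in W\}\le2\cdot2^{-\kappa r_k}$. So $\rho$ is $\kappa$-spread and $\rho(Z)=1$, a contradiction.
\end{proof}

\subsection{The characterization}

We first prove the equivalence for an arbitrary set and an arbitrary level $s$.

\begin{thm}\label{thm:levels}
Let $E\subseteq\R^n$ and $0<s\le n$. The following are equivalent.
\begin{enumerate}
\item[(a)] $E$ is $s$-optimal.
\item[(b)] For every $t\in(0,s)$, $E$ is thick for some $t$-Frostman measure.
\item[(c)] For all $m\ge1$ and $\alpha\in(0,1]$, the set of $f\in C(\R^n,\R^m)$ with $\dim_H f(E)<\min\{s/\alpha,m\}$ is $\alpha$-negligible.
\item[(d)] For some $m>n$, the set of $f\in C(\R^n,\R^m)$ with $\dim_H f(E)<m$ is $(s/m)$-negligible.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma \ref{lem:measure} shows that (a) implies (b), and (d) is a special case of (c).

Assume (b). For each rational $v$ with $0<v<\min\{s/\alpha,m\}$, choose $t\in(\alpha v,s)$ and a $t$-Frostman measure $\mu_v$ for which $E$ is thick. Let $N$ consist of the maps $f$ that are not locally $\alpha$-H\"older, together with those for which $I_v(f(\mu_v|_D))=\infty$ for some such $v$ and some $D\in\cQ_0$. The set $N$ is Borel, and by (\ref{eq:kaufman}) it is null for every $\alpha$-transversal measure. By Corollary \ref{cor:energy}, every $f\notin N$ satisfies $\dim_H f(E)\ge\min\{s/\alpha,m\}$. This proves (c).

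Finally, suppose that (a) fails, as witnessed by $\ve$. We may assume that $\ve<\min\{s,1\}$. Let $m>n$ and $\alpha=s/m$, and let $N$ be any Borel set that is null for every $\alpha$-transversal measure. To refute (d), we must find $f\notin N$ with $\dim_H f(E)<m$.

Let $\kappa=\ve/16$, and take the maps $f_{W,\xi}$ of Lemma \ref{lem:maps}. The set
\[
Z=\{W : \PP\{\xi : f_{W,\xi}\in N\}>0\}
\]
is Borel. By Lemma \ref{lem:maps}(3) and Fubini's theorem, it is null for every $\kappa$-spread measure. Let $w$ be given by Lemma \ref{lem:dual}.

For $k\ge1$, let $\mathcal B_k$ be the union of the families $\cQ_r$ with $r_k/2<r\le r_k$. For $P\in\mathcal B_k$, put
\[
\omega(P)=2^{-3\kappa r_k}\sum_{Q\in\cI_k,\ Q\subseteq P}w(Q),
\]
and let $\omega=0$ on $\cQ_0\cup\cQ_1$. Then $\sum_P\omega(P)\le\sum_kr_k2^{-\kappa r_k}<\infty$. Let $A$ be an oracle that computes $\omega$. Since (a) fails, there is an oracle $B$ such that (\ref{eq:opt}) fails for every $x\in E$ with $\dim^A(x)\ge s-\ve$.

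Call $P\in\cQ_r$ \textit{helped} if $K^{A,B}(P)\le K^A(P)-\ve r/2$. By (K2) and (K1),
\[
\sum_{\substack{P\in\mathcal B_k\\ P\text{ helped}}}\omega(P)\le C2^{-\ve r_k/4}\sum_{P}2^{-K^{A,B}(P)}\le C2^{-4\kappa r_k}.
\]
Hence the cubes of $\cI_k$ that lie in a helped cube of $\mathcal B_k$ have total $w$-weight at most $C2^{-\kappa r_k}$. Let $W$ consist of these cubes for all $k\ge k_1$, where $k_1$ is so large that $w(W)<1$. Then $W\notin Z$, so we can choose $\xi$ with $f=f_{W,\xi}\notin N$.

Let $x\in E$ satisfy $\dim^A(x)\ge s-\ve$. By the choice of $B$ and (K3), the cube $Q_r(x)$ is helped for infinitely many $r$. So $x\in\limsup W_k$. By (\ref{eq:psp}), the remaining points of $E$ form a set of dimension at most $s-\ve$. Parts (1) and (2) of Lemma \ref{lem:maps} now give
\[
\dim_H f(E)\le\max\Big\{\frac{s-\ve}{\alpha},\ \dim_H f(\limsup W_k)\Big\}<m.\qedhere
\]
\end{proof}

Taking $s=\dim_H(E)$ gives our main theorem.

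\begin{thm}\label{thm:main}
Let $E\subseteq\R^n$ with $\dim_H(E)=s>0$. The following are equivalent.
\begin{enumerate}
\item $E$ has an optimal Hausdorff oracle.
\item For every $t\in(0,s)$, $E$ is thick for some $t$-Frostman measure.
\item For all $m\ge1$ and $\alpha\in(0,1]$,
\[
\dim_H f(E)=\min\{s/\alpha,m\}
\]
for every $f\in C(\R^n,\R^m)$ outside an $\alpha$-negligible set.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Proposition \ref{prop:sopt} and Theorem \ref{thm:levels}. The upper bound in (3) holds for every locally $\alpha$-H\"older map, and the other maps form an $\alpha$-negligible set.
\end{proof}

\subsection{Counterexample without a common null set}

In Theorem \ref{thm:main}(3), one Borel null set serves all transversal measures. We now show that the converse depends on this.

\begin{thm}\label{thm:ch}
Assume CH, and let $0<s<1$. There is a set $E\subseteq\R$ with $\dim_H(E)=s$ and no optimal Hausdorff oracle such that, for all $m$ and $\alpha$ and every $\alpha$-transversal measure $\nu$ on $C(\R,\R^m)$,
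\[
\dim_H f(E)=\min\{s/\alpha,m\}\quad\text{for $\nu$-almost every }f.
\]
\end{thm}

As in Stull's construction of a set without optimal oracles \cite{Stu}, we prescribe blocks of binary digits by transfinite recursion. The additional difficulty is that one $\nu$-null set must account for uncountably many later choices.

Let $a_1$ be a large integer, and let $b_k=\lfloor a_k/s\rfloor$ and $a_{k+1}=b_k^2$. Let $\Sigma_k=\{0,1\}^{b_k-a_k}$. For $x\in[0,1)$, let $x[k]\in\Sigma_k$ list the binary digits of $x$ in positions $a_k+1,\dots,b_k$. For $\sigma\in\Sigma_k$, let $\lambda_{k,\sigma}$ be normalized Lebesgue measure on $\{x\in[0,1) : x[k]=\sigma\}$. Since $a_k\ge sb_k$, we have $\lambda_{k,\sigma}(Q)\le2^{-sr}$ for all $r$ and $Q\in\cQ_r$. Define
\[
X_k(f,v)=\{\sigma\in\Sigma_k : I_v(f\lambda_{k,\sigma})>2^k\}.
\]
Call $(\nu,v)$ a \textit{test} if, for some $m$ and $\alpha$, the measure $\nu$ is $\alpha$-transversal on $C(\R,\R^m)$ and $0<v<\min\{s/\alpha,m\}$. For a test, (\ref{eq:kaufman}) and Markov's inequality give
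\begin{equation}\label{eq:markov}
\nu\{f : \sigma\in X_k(f,v)\}\le C2^{-k}\quad\text{for all }k\text{ and }\sigma\in\Sigma_k.
\end{equation}

\begin{lem}\label{lem:cantor}
Let $f$ be locally $\alpha$-H\"older, and let $\sigma_k\in\Sigma_k$ satisfy $\sigma_k\notin X_k(f,v)$ for all large $k$. Let $F=\{x\in[0,1) : x[k]=\sigma_k\text{ for all }k\}$. Then $\dim_H f(F)\ge v$.
\end{lem}
\begin{proof}
Let $\mu$ be the probability measure on $F$ under which the unprescribed digits are fair and independent. Then $F$ is $\mu$-thick. If $k\ge2$, $a_k<r\le a_{k+1}$ and $Q\in\cQ_r$, then
\[
\mu(Q)\le2^{b_{k-1}}\lambda_{k,\sigma_k}(Q)\le2^{\sqrt r}\lambda_{k,\sigma_k}(Q).
\]
Suppose that $\dim_H f(F)<u<v$, and let $\ve=\alpha(v-u)/3$. For infinitely many $r$, Lemma \ref{lem:cover} with $\lambda=\lambda_{k,\sigma_k}$ gives $2^{-2\ve r-2\sqrt r}\le C2^{-3\ve r+k}$. This is impossible, since $k=o(r)$.
\end{proof}

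Let $d_k=b_k^2$. Call $X\subseteq\Sigma_k$ \textit{small} if $|X|\le|\Sigma_k|/16$. Say that $X$ \textit{captures} a tuple $S\in\Sigma_k^{d_k}$ if at least half of the entries of $S$ lie in $X$. The next lemma is the standard probabilistic construction of a sampler.

\begin{lem}\label{lem:sampler}
There is an indexed family $\cS_k$ of $2^{d_k-2}$ tuples such that no small set captures more than $2^{b_k}$ of them.
\end{lem}
\begin{proof}
Choose all entries uniformly and independently. A fixed small set captures a given tuple with probability at most $2^{d_k}16^{-d_k/2}=2^{-d_k}$. Let $q=|\Sigma_k|\le2^{b_k}$. The probability that some small set captures $q$ tuples is at most $2^q(2^{d_k-2}2^{-d_k})^q<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ch}]
Using CH, list as $(\nu_\beta,v_\beta,\mu_\beta)$, $\beta<\omega_1$, all triples in which $(\nu_\beta,v_\beta)$ is a test and $\mu_\beta$ is a Borel probability measure on $\R$. The sets
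\[
H^\beta_k=\big\{\sigma\in\Sigma_k : \mu_\beta\{x\in[0,1) : x[k]=\sigma\}>16/|\Sigma_k|\big\}
\]
are small. Call a sequence of subfamilies $\cS'_k\subseteq\cS_k$ \textit{rich} if $b_k^{-1}\log|\cS'_k|\to\infty$. The sequence $(\cS_k)$ itself is rich. By recursion on $\beta$, we construct rich sequences $(\cS^\beta_k)_k$ with the following properties.
\begin{enumerate}
\item[(i)] If $\gamma<\beta$, then $\cS^\beta_k\subseteq\cS^\gamma_k$ for all large $k$.
\item[(ii)] $H^\beta_k$ captures no member of $\cS^\beta_k$.
\item[(iii)] For $\nu_\beta$-almost every $f$ and all large $k$ (depending on $f$), the set $X_k(f,v_\beta)$ captures no member of $\cS^\beta_k$.
\end{enumerate}
At stage $\beta$, begin with a rich sequence satisfying (i). At stage $0$ use $(\cS_k)$, and at a successor stage use the preceding sequence. At a limit stage, take $\gamma_j$ increasing to $\beta$ and use $\cS^{\gamma_{j(k)}}_k$, where $j(k)\to\infty$ sufficiently slowly.

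Delete the at most $2^{b_k}$ tuples captured by $H^\beta_k$. For each remaining tuple $S$, let $p(S)$ be the $\nu_\beta$-probability that $X_k(f,v_\beta)$ is small and captures $S$. By Lemma \ref{lem:sampler}, $\sum_Sp(S)\le2^{b_k}$. Let $\cS^\beta_k$ consist of the fraction $2^{-2b_k}$ of the remaining tuples, rounded down, with the least values of $p(S)$. The resulting sequence is still rich, and $\sum_{S\in\cS^\beta_k}p(S)\le2^{-b_k}$. By (\ref{eq:markov}), the probability that $X_k(f,v_\beta)$ is not small is at most $16C2^{-k}$. The Borel--Cantelli lemma gives (iii).

When $\cS^\beta_k$ is nonempty, choose $S^\beta_k\in\cS^\beta_k$ and let $T^\beta_k$ be the set of its entries outside $H^\beta_k$. This set is nonempty by (ii). For the finitely many other $k$, let $T^\beta_k=\emptyset$. Put
\[
G_\beta=\{x\in[0,1) : x[k]\in T^\beta_k\text{ for infinitely many }k\}.
\]
The set $\{x : x[k]\in T^\beta_k\}$ is a union of at most $d_k2^{a_k}$ intervals of $\cQ_{b_k}$, and its $\mu_\beta$-measure is at most $16d_k2^{a_k-b_k}$. Hence $\dim_H(G_\beta)\le s$, and $G_\beta$ is $(\mu_\beta,(1-s)/2)$-thin.

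Call $(f,v)$ \textit{good} if $f$ is locally H\"older with some exponent and, for every $\gamma<\omega_1$, we have $T^\gamma_k\not\subseteq X_k(f,v)$ for all large $k$. We claim that $(f,v_\beta)$ is good for $\nu_\beta$-almost every $f$. For each of the countably many $\gamma<\beta$, apply (\ref{eq:markov}) to one element of each $T^\gamma_k$ and use the Borel--Cantelli lemma. All $\gamma\ge\beta$ are handled at once by (i)--(iii). Indeed, if $f$ is as in (iii) and $k$ is large, then fewer than half of the entries of $S^\gamma_k$ lie in $X_k(f,v_\beta)$, and fewer than half lie in $H^\gamma_k$.

Next, if $(f,v)$ is good and $\beta<\omega_1$, then
\begin{equation}\label{eq:inter}
\dim_H f\Big(\bigcap_{\gamma\le\beta}G_\gamma\Big)\ge v.
\end{equation}
To see this, partition the positive integers into infinite sets $N_\gamma$, $\gamma\le\beta$. For $k\in N_\gamma$, choose $\sigma_k\in T^\gamma_k\setminus X_k(f,v)$ if possible. Otherwise choose any $\sigma_k\in\Sigma_k$, outside $X_k(f,v)$ if possible. Goodness at $\gamma=0$ shows that $\sigma_k\notin X_k(f,v)$ for all large $k$. The set $F$ of Lemma \ref{lem:cantor} lies in every $G_\gamma$ with $\gamma\le\beta$, and (\ref{eq:inter}) follows.

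Using CH again, list as $(f_\beta,u_\beta,Y_\beta)$, $\beta<\omega_1$, all triples in which $(f_\beta,u_\beta)$ is good and $Y_\beta$ is a Borel subset of the target of $f_\beta$ with $\dim_H(Y_\beta)<u_\beta$. By (\ref{eq:inter}), we can choose $x_\beta\in\bigcap_{\gamma\le\beta}G_\gamma$ with $f_\beta(x_\beta)\notin Y_\beta$. Let $E=\{x_\beta : \beta<\omega_1\}$.

Every set is contained in a Borel set of the same dimension. So $\dim_H f(E)\ge v$ for every good pair $(f,v)$. Letting $v$ increase to $\min\{s/\alpha,m\}$ along a sequence gives the almost sure lower bound for every transversal $\nu$. The point mass at the identity is $1$-transversal, so $\dim_H(E)\ge s$. Since $E\subseteq G_0$, we get $\dim_H(E)=s$, which also gives the almost sure upper bound.

Finally, let $\mu$ be a $t$-Frostman probability measure with $t>0$, say $\mu=\mu_\beta$. The set $E\setminus G_\beta$ is countable, and every singleton is $(\mu,t/2)$-thin. By Observation \ref{obs:union}, $E$ is not $\mu$-thick. By Theorem \ref{thm:main}, $E$ has no optimal Hausdorff oracle.
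\end{proof}

\section{Exceptional Sets}\label{sec:exc}

We state the estimates of this section for $s$-optimal sets. By Proposition \ref{prop:sopt}, they apply with $s=\dim_H(E)$ to every set of positive dimension that has an optimal Hausdorff oracle.

\subsection{The sharp estimate in the plane}

Let $\delta=2^{-r}$. A nonempty finite family $\mathcal P\subseteq\cQ_r$ is a \textit{$(\delta,t,C)$-set} if every ball of radius $\varrho\in[\delta,1]$ meets at most $C\varrho^t|\mathcal P|$ of its members. A \textit{dyadic $\delta$-tube} is the union of the lines $y=ax+b$, where $(a,b)$ ranges over a dyadic $\delta$-square in $[-1,1)\times\R$. A family of tubes is a $(\delta,t,C)$-set if the family of its parameter squares is one. We use the discretized Furstenberg estimate of Ren and Wang.

\begin{thm}[{\cite[Theorem 4.1]{RW}}]\label{thm:rw}
Let $\tau\in(0,1]$, $t\in(0,2]$ and $\gamma>0$. There is an $\eta>0$ such that the following holds for all small $\delta$. Let $\mathcal P$ be a $(\delta,t,\delta^{-\eta})$-set of squares in $[0,1)^2$. For each $Q\in\mathcal P$, let $\mathcal T(Q)$ be a $(\delta,\tau,\delta^{-\eta})$-set of dyadic $\delta$-tubes meeting $Q$, with $M\le|\mathcal T(Q)|\le2M$. Then
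\[
\Big|\bigcup_{Q\in\mathcal P}\mathcal T(Q)\Big|\ge M\delta^{-\min\{t,(t+\tau)/2,1\}+\gamma}.
\]
\end{thm}

We also need the discrete Frostman lemma of F\"assler and Orponen \cite{FO}. We recall the proof, which requires no measurability. Here $\mathcal H^t_\infty$ denotes Hausdorff content.

\begin{lem}\label{lem:frostman}
Let $X\subseteq[-1,1)^n$, $0<t\le n$ and $\delta=2^{-r}$. There is a family $\mathcal P\subseteq\cQ_r$ of cubes meeting $X$ such that $\mathcal H^t_\infty(X)\le C\delta^t|\mathcal P|$, and every ball of radius $\varrho\in[\delta,1]$ meets at most $C(\varrho/\delta)^t$ of them. The constant depends only on $n$.
\end{lem}
\begin{proof}
Take a maximal family of cubes of $\cQ_r$ meeting $X$ such that, for $0\le j\le r$, each cube of $\cQ_j$ contains at most $2^{t(r-j)}$ members. Call a cube of $\cQ_j$ full if it contains $\lfloor2^{t(r-j)}\rfloor$ members. By maximality, the full cubes cover $X$. The maximal full cubes are disjoint, so the $t$th powers of their sides sum to at most $2\delta^t|\mathcal P|$.
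\end{proof}

The next proof follows the usual passage from incidences to projections (see \cite{OS,RW}), with a thick measure in place of a measure supported on $E$.

\begin{thm}\label{thm:plane}
Let $E\subseteq\R^2$ be $s$-optimal, and let $0<u\le\min\{s,1\}$. Then
\[
\dim_H\{\theta : \dim_H(p_\theta E)<u\}\le\max\{2u-s,0\}.
\]
\end{thm}
\begin{proof}
Suppose that the left side exceeds some $\tau>\max\{2u-s,0\}$. Let $\pi_a(x,y)=y-ax$. After exchanging the coordinates if necessary, countable stability gives a $u'<u$ such that
\[
X=\{a\in[-1,1) : \dim_H(\pi_aE)<u'\}
\]
satisfies $\mathcal H^\tau_\infty(X)>0$. Choose $t<s$ and $\gamma>0$ with
\[
\min\{t,(t+\tau)/2,1\}>u'+2\gamma.
\]
Take $\eta$ from Theorem \ref{thm:rw}, and let $\ve=\min\{\eta,\gamma\}/3$. By Lemma \ref{lem:measure} and Observation \ref{obs:union}, there are a $t$-Frostman probability measure $\mu$ and a square $D\in\cQ_0$ such that $E\cap D$ is not $(\mu,\ve)$-thin. After a translation, $D=[0,1)^2$.

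Let $\delta=2^{-r}$. Let $X_r$ be the set of $a\in[-1,1)$ for which there is a union $U_a\subseteq D$ of squares of $\cQ_r$ such that $\mu(U_a)>\delta^\ve$ and $\pi_a(U_a)$ is covered by at most $\delta^{-u'}$ intervals of length $6\delta$. By Lemma \ref{lem:cover}, $X\subseteq\limsup X_r$. Since $\mathcal H^\tau_\infty$ is countably subadditive, $\mathcal H^\tau_\infty(X_r)>\delta^\ve$ for infinitely many $r$. Fix a large such $r$.

Apply Lemma \ref{lem:frostman} to $X_r$, and choose one point of $X_r$ in each resulting interval. This gives a set $S$ with $|S|\ge C^{-1}\delta^{\ve-\tau}$ that has at most $C(\varrho/\delta)^\tau$ points in any interval of length $\varrho\ge\delta$. For $Q\in\cQ_r$, let $S(Q)=\{a\in S : Q\subseteq U_a\}$. Then
\[
\sum_Q\mu(Q)|S(Q)|\ge\delta^\ve|S|.
\]
So the squares with $|S(Q)|\ge\delta^\ve|S|/2$ have total measure at least $\delta^\ve/2$. Pigeonholing among $O(r)$ dyadic ranges, we find an integer $M\ge\delta^\ve|S|/2$ such that the squares with $M\le|S(Q)|\le2M$ have total measure at least $\delta^{2\ve}$. As $\mu$ is $t$-Frostman, their union has $t$-dimensional content at least $C^{-1}\delta^{2\ve}$. By Lemma \ref{lem:frostman}, they include a $(\delta,t,C\delta^{-2\ve})$-set $\mathcal P$.

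For $Q\in\mathcal P$ and $a\in S(Q)$, let $T(Q,a)$ be the dyadic tube whose parameter square contains $(a,\pi_a(z_Q))$. This tube contains $z_Q$, and distinct values of $a$ give distinct tubes. Since $M\ge C^{-1}\delta^{2\ve-\tau}$, the family $\mathcal T(Q)=\{T(Q,a) : a\in S(Q)\}$ is a $(\delta,\tau,C\delta^{-2\ve})$-set. For fixed $a$, all the intercepts $\pi_a(z_Q)$ lie in $\pi_a(U_a)$, so there are at most $C\delta^{-u'}$ distinct tubes $T(Q,a)$.

Since $C\delta^{-2\ve}\le\delta^{-\eta}$ for large $r$, Theorem \ref{thm:rw} gives
\[
M\delta^{-u'-\gamma}\le\Big|\bigcup_{Q\in\mathcal P}\mathcal T(Q)\Big|\le C|S|\delta^{-u'}\le CM\delta^{-u'-\ve}.
\]
As $\ve<\gamma$, this is false for large $r$.
\end{proof}

This proves (\ref{eq:sharp}). Borel sets have optimal oracles \cite{Stu}, and the bound is sharp for Borel sets, so it cannot be improved.

\subsection{Estimates in $\R^n$}

Let $1\le m<n$, and let $p_V$ be the orthogonal projection onto an $m$-plane $V\in G(n,m)$. We use the classical estimates of Kaufman, Mattila, Falconer, and Peres and Schlag in their form for measures; see \cite{PS} and \cite[Section 5.3]{Mat}. If $\lambda$ is a compactly supported finite measure with $I_t(\lambda)<\infty$, and $0<v<\min\{t,m\}$, then
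\begin{equation}\label{eq:ps}
\dim_H\{V : I_v(p_V\lambda)=\infty\}\le\max\big\{m(n-m)+v-\max\{t,m\},\,0\big\}.
\end{equation}

\begin{thm}\label{thm:higher}
Let $E\subseteq\R^n$ be $s$-optimal, and let $0<u\le\min\{s,m\}$. Then
\[
\dim_H\{V\in G(n,m) : \dim_H(p_VE)<u\}\le\max\big\{m(n-m)+u-\max\{s,m\},\,0\big\}.
\]
\end{thm}
\begin{proof}
Let $v\in(0,u)$ be rational, and choose $t$ and $t'$ with $s-(u-v)<t<t'<s$. Then $v<\min\{t,m\}$ and $v-\max\{t,m\}\le u-\max\{s,m\}$. By Lemma \ref{lem:measure}, $E$ is thick for a $t'$-Frostman measure $\mu$, and $I_t(\mu|_D)<\infty$ for every $D\in\cQ_0$.

If $\dim_H(p_VE)<v$, then Corollary \ref{cor:energy} shows that $I_v(p_V(\mu|_D))=\infty$ for some $D$. Apply (\ref{eq:ps}), and take the countable union over $D$ and $v$.
\end{proof}

\end{document}
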